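\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\jj}{\mathbf j}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Logarithmic blowup without shock formation]{Logarithmic amplitude blowup in two-dimensional Euler flows without shock formation}
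\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen has constructed self-similar 3-d Euler flows whose density and pressure become infinite at one point of space-time, although no shock is present before or after. He asked whether the third dimension is needed.

We prove that it is not. For every $\gamma>1$ there are radial 2-d flows that are of class $C^1$ except at one point of space-time, where density, pressure and temperature blow up. They are not self-similar: the blowup is logarithmic, can be arbitrarily slow, and occurs at vanishing Mach number. For slowly varying profiles at rest at collapse we also locate the threshold for shock-free flow. It is $\rho c\sim|\log r|^{1/2}$, independently of $\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Euler equations for an ideal polytropic gas in $\RR^n$,
\begin{align}
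\rho_t+\dv(\rho\uu)&=0,\label{mass}\\
(\rho\uu)_t+\dv(\rho\uu\otimes\uu)+\nabla p&=0,\label{mom}\\
\big(\rho e+\tfrac12\rho|\uu|^2\big)_t+\dv\big[(\rho e+\tfrac12\rho|\uu|^2+p)\uu\big]&=0.\label{energy}
\end{align}
Here $\rho$ is the density, $\uu$ the velocity, $e$ the specific internal energy, and $p=(\gamma-1)\rho e$ the pressure, with $\gamma>1$. The sound speed is $c=\sqrt{\gamma p/\rho}$, and $\rho c$ is the acoustic impedance. A flow is radial if $\rho$ and $p$ depend only on $t$ and $r=|\xx|$, and $\uu=u(t,r)\xx/r$. For a radial flow of constant entropy, with $h=2c/(\gamma-1)$, the equations become
\begin{equation}\label{radial}
h_t+uh_r+c\big(u_r+\tfrac{n-1}{r}u\big)=0,\qquad u_t+uu_r+ch_r=0 .
\end{equation}

Since Guderley \cite{gud}, the study of amplitude blowup at $r=0$ has rested on self-similar solutions. Converging shocks are treated rigorously in \cite{jls,cia}, and continuous converging waves in \cite{jt}. Smooth implosions were found by Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs}; see also \cite{bcg,cgss}. Chen, Shkoller and Vicol \cite{csv} constructed stable smooth implosions whose pressure vanishes at the center. Cicortas, Rodnianski and Sandine \cite{crs} proved that the known regular isentropic implosions are unstable to shock formation. All these flows are exactly or asymptotically self-similar, and they blow up at a power rate.

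After collapse one expects an expanding shock, as in \cite{jt,ccsv}. Jenssen \cite{j} showed that this expectation can fail. For $n=3$ he obtained self-similar flows that blow up at one point of space-time and are continuous everywhere else. His barrier argument breaks down for $n=2$, and in \cite[Remark 2.1]{j} he asks whether the phenomenon requires three dimensions. We answer this question by leaving the self-similar class.

\subsection{Main results and outline}
We shall prescribe $\log(\rho c)$ as a function $\Psi$ of the logarithm of the inverse distance to the point of collapse.

\begin{definition}\label{rate}
A \emph{rate} is a $C^4$ function $\Psi(\tau)$, defined for large $\tau$ and tending to $\infty$, such that $\mu:=\Psi'$ is positive, decreases to zero, and satisfies $\mu^{(i)}=O(\mu\tau^{-i})$ for $i=1,2,3$. Set
\begin{equation}\label{kappa}
\delta:=\mu+\frac1\tau,\qquad \kappa:=-\frac{\mu'+2\mu^2}{\mu}=-\frac{(e^{2\Psi})''}{(e^{2\Psi})'} .
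\end{equation}
The rate is \emph{subcritical} if $\kappa\delta^{-5/4}\to+\infty$, and \emph{supercritical} if $\kappa\delta^{-5/4}\to-\infty$.
\end{definition}

Up to a small margin, then, the rate is subcritical when $e^{2\Psi}$ is concave and supercritical when it is convex. If $e^\Psi=\tau^b(\log\tau)^a$ with $b>0$, then
\[\tau\kappa=1-2b-2a/\log\tau+O((\log\tau)^{-2}).\]
This rate is subcritical for $b<\frac12$ and for $b=\frac12$, $a<0$. It is supercritical for $b>\frac12$ and for $b=\frac12$, $a>0$. The rates $\Psi=\tau^a$, $0<a<1$, are supercritical. Subcritical rates can grow arbitrarily slowly: take $\Psi=G(\log\log\tau)$, where $G(y)=\sum_i(1+e^{y_i-y})^{-1}$ and $y_i$ increases rapidly.

\begin{theorem}\label{thm1}
Let $n=2$, $\gamma>1$, $\eta>0$, and let $\Psi$ be a subcritical rate. Then \eqref{mass}--\eqref{energy} has a radial, isentropic weak solution on $[-1,1]\times\RR^2$ with the following properties.
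\begin{itemize}
\item[(i)] Except at $(t,\xx)=(0,0)$ it is of class $C^1$, with $\rho,p>0$.
\item[(ii)] There is $C>0$ such that
\[\rho c=(C+o(1))\exp\Psi\Big(\log\frac1{|t|+r}\Big)\qquad\text{as }(t,r)\to(0,0).\]
Thus density, pressure and temperature tend to infinity. The velocity tends to zero.
\item[(iii)] The density is even in $t$ and the velocity is odd in $t$. The flow equals the state $(\rho,u,c)=(1,0,1)$ for $r\ge12$, and at $t=\pm1$ it is uniformly within $\eta$ of that state.
\item[(iv)] It is the only admissible weak solution of the isentropic Euler system on $[-1,1]\times\RR^2$, radial or not, with its data at $t=-1$.
\end{itemize}
\end{theorem}

Admissibility in (iv) refers to the energy inequality; see Section \ref{uniq}. By (iii) the gas is at rest at collapse. The second result shows that the restriction on the rate is sharp for such profiles.

\begin{theorem}\label{thm2}
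Let $n=2$, $\gamma>1$, and let $\Psi$ be a supercritical rate. Consider isentropic data with $u=0$ and $\rho c=\exp\Psi(\log\frac1r)$ for small $r$ at $t=0$. Then there are no $T,R>0$ for which \eqref{radial} has a locally Lipschitz solution with these data on $[0,T)\times(0,R)$. The same holds for $(-T,0]\times(0,R)$.
\end{theorem}

In terms of the density, shock-free blowup with $\rho\sim|\log r|^a$ occurs for every $0<a<\frac1{\gamma+1}$. In contrast, gas at rest with $\rho=|\log r|^a$ and $a>\frac1{\gamma+1}$ suffers gradient blowup at once. To our knowledge, Theorem \ref{thm1} gives the first Euler implosions that are slower than every power.

Section \ref{setup} rewrites \eqref{radial} as a semilinear system in characteristic coordinates. Sections \ref{linear} and \ref{nonlinear} solve this system and expand the solution to second order. Section \ref{jac} decides whether characteristics cross. Parts (i)--(iii) of Theorem \ref{thm1} are proved in Section \ref{flow}, Theorem \ref{thm2} in Section \ref{break}, and part (iv) in Section \ref{uniq}.

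\begin{remark}
Characteristic coordinates are classical \cite{cf}, and the Riccati mechanism in Section \ref{jac} goes back to Lax \cite{lax}. Gradient amplification along the sonic cone of an implosion is the theme of \cite{crs}. The use of a time-symmetric flow is taken from \cite{j}. Prescribing a blowup rate at the price of limited regularity across a cone is known from the work of Krieger, Schlag and Tataru on wave maps \cite{kst}; we do not use their method.
\end{remark}

\section{Characteristic variables and characteristic equations}\label{setup}

From now on $n=2$. Constants $K$, and those implicit in $O(\cdot)$, depend only on $\gamma$ and $\Psi$, except in Section \ref{uniq}.

\subsection{The equations}
Let $\nu=\frac{\gamma+1}{\gamma-1}$. Multiplying $\rho$ and $p$ by a constant, and adding a constant to $\Psi$, we may assume $\rho c=h^\nu$. Put
\[Z=\nu\log(h+u),\qquad W=\nu\log(h-u),\qquad Y=\tfrac12(Z-W),\qquad \ell=\log r .\]
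Then $u/h=\tanh(Y/\nu)$, and the Mach number is $M=u/c=(\nu-1)\tanh(Y/\nu)$. By \eqref{radial},
\[[\partial_t+(u\pm c)\partial_r](h\pm u)=-cu/r.\]
Let $\al$ be constant on outgoing characteristics and $\be$ on incoming ones, so that
\begin{equation}\label{t}
t_\be=\frac{r_\be}{c+u},\qquad t_\al=-\frac{r_\al}{c-u}.
\end{equation}
Then \eqref{radial} reads
\begin{equation}\label{ZW}
Z_\be=\phi(-Y)\ell_\be,\qquad W_\al=\phi(Y)\ell_\al,\qquad
\phi(Y):=\frac{\nu(e^{2Y/\nu}-1)}{2(1-M)} .
\end{equation}
The compatibility condition for \eqref{t} is
\[r_{\al\be}=\tfrac{c-u}{2c}\,[\log(c+u)]_\al\, r_\be+\tfrac{c+u}{2c}\,[\log(c-u)]_\be\, r_\al .\]
We have $\frac{c+u}{2c}\,d\log(c-u)=k(Y)\,dW+k_1(Y)\,dZ$, where
\[k=\tfrac14\,\tfrac{1+M}{1-M}\big(1-\tanh\tfrac Y\nu\big),\qquad
k_1=\tfrac{2-\nu}{4\nu}\,\tfrac{1+M}{1-M}\big(1+\tanh\tfrac Y\nu\big).\]
The other coefficient is obtained by exchanging $Z$ and $W$. Given \eqref{ZW}, the compatibility condition is therefore equivalent to
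\begin{equation}\label{r}
r_{\al\be}=k(-Y)Z_\al r_\be+k(Y)W_\be r_\al+\chi(Y)\frac{r_\al r_\be}r,
\end{equation}
with $\chi(Y)=k_1(Y)\phi(-Y)+k_1(-Y)\phi(Y)$. We shall only use that $\phi,k,\chi$ are smooth near $0$, that $\chi$ is even, and that
\begin{equation}\label{taylor}
\phi(Y)=Y+Y^2+O(Y^3),\qquad k(0)=\tfrac14,\qquad \chi(Y)=O(Y^2).
\end{equation}
The explicit coefficients in \eqref{taylor} do not depend on $\gamma$, which is why the threshold does not.

Time reversal is represented by $f^*(\al,\be):=f(-\be,-\al)$. We seek solutions with $Z=W^*$ and $r^*=r$; for these, each equation in \eqref{ZW} implies the other. Write
\[D=\be-\al,\qquad r=\tfrac12De^\Lambda,\qquad U=(W,\Lambda).\]
Since $\ell_\be=\frac1D+\Lambda_\be$ and $\ell_\al=-\frac1D+\Lambda_\al$, the system \eqref{ZW}--\eqref{r} becomes
\begin{equation}\label{system}
\cL U=\cN(U),\qquad \cL U:=\Big(W_\al+\frac YD,\ (D\Lambda)_{\al\be}-\tfrac14(Z_\al-W_\be)\Big),
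\end{equation}
where
\begin{align}
\cN_1&=\phi(Y)\Lambda_\al-\frac{\phi(Y)-Y}D,\label{N1}\\
\cN_2&=k(-Y)Z_\al(1+D\Lambda_\be)-k(Y)W_\be(1-D\Lambda_\al)-\tfrac14(Z_\al-W_\be)\label{N2}\\
&\quad-\frac{\chi(Y)}D(1-D\Lambda_\al)(1+D\Lambda_\be)-D\Lambda_\al\Lambda_\be .\notag
\end{align}

\subsection{Strategy and two boundary value problems}
Set
\[\sigma=\tfrac12(|\al|+|\be|),\qquad \tau=\log(1/\sigma).\]
The functions $\Psi,\mu,\delta,\kappa$ are evaluated at this $\tau$ unless stated otherwise. For small $\eps>0$ we consider two domains $\Omega$, each with a data curve $\Gamma$:
\begin{align*}
\text{Problem I:}\quad&\Omega=\{-\eps\le\al\le\be\le\eps\}\setminus\{(0,0)\},&\Gamma&=\Omega\cap\{\al=\be\};\\
\text{Problem II:}\quad&\Omega=\{-\eps\le\al<0<\be\le\eps\},&\Gamma&=\Omega\cap\{\al=-\be\}.
\end{align*}
In both cases we solve \eqref{system} with
\begin{equation}\label{data}
Z=W=\Psi,\qquad\Lambda=0\qquad\text{on }\Gamma .
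\end{equation}
In Problem I, $\Gamma$ is the center of motion, so we prescribe the history of the central density and solve outward. The lines $\be=0$ and $\al=0$ are the backward and forward sonic cones of the point of collapse. In Problem II, $\Gamma$ is the line $t=0$, on which $r=\sigma$, and \eqref{data} gives the data of Theorem \ref{thm2}.

Both problems will be solved for every rate. The solution yields a flow when $r_\be>0$. This condition is delicate for $0<\be\ll|\al|$, just outside the backward cone. There the singular part of $W_\be$ vanishes at first order in $\mu$, and at second order it has the sign of $\kappa$.

\section{The linearized equations}\label{linear}

\subsection{Weighted spaces}
Define
\[A=\sigma^{-1/4}|\al|^{-3/4},\qquad B=\sigma^{-1/4}|\be|^{-3/4}.\]
The quantities $D/\sigma$, $1/(\sigma A)$ and $1/(\sigma B)$ are at most $2$. If $D\le\sigma$, all points of $[\al,\be]$ have modulus between $\sigma/2$ and $2\sigma$.

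Let $\cX$ be the class of continuous pairs $U=(W,\Lambda)$ on $\Omega$, with $\Lambda^*=\Lambda$ and $Y|_\Gamma=0$, such that the following derivatives exist and are continuous: $U_\al$ on $\{\al\ne0\}$, $U_\be$ on $\{\be\neq0\}$, and $(D\Lambda)_{\al\be}$ on $\{\al\be\ne0\}$. These sets are taken within $\Omega$ and include $\Gamma$. As always, $Z=W^*$.

A \emph{source} is a pair $F=(g,s)$, with $s^*=s$, such that $g$ is continuous on $\{\al\ne0\}$ and $g_\be,s$ are continuous on $\{\al\be\neq0\}$. Introduce the vectors
\begin{align*}
\jj U&=\Big(\frac{\sigma Y}D,\ \frac{(W_\al,Z_\al,\Lambda_\al)}A,\ \frac{(W_\be,Z_\be,\Lambda_\be)}B,\ \frac{(D\Lambda)_{\al\be}}{\sigma AB}\Big),\\
\jj F&=\Big(\frac gA,\ \frac{g_\be}{AB},\ \frac s{\sigma AB}\Big).
\end{align*}
We use the two weights $\omega=1$ and $\omega=\mu\delta^2$. As functions of $\sigma$, both satisfy $\omega(\sigma')\le2\omega(\sigma)$ for $\sigma'\le2\sigma$ when $\eps$ is small. Put $\|U\|_\omega=\sup|\jj U|/\omega$ and $\|F\|_\omega=\sup|\jj F|/\omega$, and let
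\[\cX_\omega=\{U\in\cX:\ U|_\Gamma=0,\ \|U\|_\omega<\infty\}.\]

Let $(\hat\be,\be)$ be the point of $\Gamma$ with second coordinate $\be$. Thus $\hat\be=\be$ in Problem I and $\hat\be=-\be$ in Problem II. For $a$ between $\al$ and $\hat\be$, write $D'=\be-a$ and $\sigma'=\sigma(a,\be)\le2\sigma$. Integrals over this range satisfy
\begin{equation}\label{ints}
\int|a|^{-3/4}da\le KD\sigma^{-3/4},\qquad
\int\sqrt{\sigma'/D'}\,|a|^{-3/4}da\le K\sqrt D\,\sigma^{-1/4}.
\end{equation}
If $D\le\sigma$, both bounds follow from $|a|\simeq\sigma'\simeq\sigma$. If $D\ge\sigma$, the first is clear, and it controls the part of the second integral where $D'\ge\sigma'$. On the remaining part $|a|\simeq\sigma'\simeq|\be|$, and the contribution is $O(|\be|^{1/4})$.

For $U\in\cX_\omega$, integrate from $\Gamma$ in whichever of $\al,\be$ has the smaller modulus. Along this path $\sigma$ changes by at most a factor $2$, so
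\begin{equation}\label{sup}
|W|+|\Lambda|\le K\|U\|_\omega\,\omega D/\sigma .
\end{equation}
In particular $\cX_\omega$ is a Banach space.

\subsection{Inverting $\cL$}

\begin{proposition}\label{lin}
In either problem, if $F$ is a source with $\|F\|_\omega<\infty$, then $\cL U=F$ has a unique solution in $\cX_\omega$. It satisfies $\|U\|_\omega\le K\|F\|_\omega$, with $K$ independent of $\eps$.
\end{proposition}

\begin{proof}
Let $\|F\|_\omega=1$. Every point $(\al',\be')$ that enters the formulas below, also after iteration, has $\max(|\al'|,|\be'|)\le\max(|\al|,|\be|)$. Hence the weight can be taken out of all integrals at the cost of a factor $2$.

\emph{Step 1: construction of $W$.} The first equation is $(\sqrt D\,W)_\al=\sqrt D\,g-Z/(2\sqrt D)$. With $W|_\Gamma=0$ it is equivalent to
\begin{equation}\label{inteq}
W=\cT W+G,\qquad \cT f=\frac1{\sqrt D}\int_\al^{\hat\be}\frac{f^*(a,\be)}{2\sqrt{D'}}\,da,\qquad
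G=-\frac1{\sqrt D}\int_\al^{\hat\be}\sqrt{D'}\,g(a,\be)\,da .
\end{equation}
Since $\sqrt{D'}\sigma'^{-1/4}\le K\sqrt D\sigma^{-1/4}$, \eqref{ints} gives $|G|\le K\omega D/\sigma$. We claim that for some $\vartheta<1$,
\begin{equation}\label{decay}
|f|\le D/\sigma\quad\Longrightarrow\quad|\cT^if|\le K\vartheta^iD/\sigma\qquad(i\ge0).
\end{equation}

In Problem II we have $D/\sigma=2$. The kernel of $\cT$ has total mass $|1-\sqrt{2\be/D}|$. This is at most $1$ for $\al+\be\le0$ and at most $\sqrt2-1$ for $\al+\be\ge0$. The values of $\cT f$ on one of these halves depend only on the values of $f$ on the other. So $\cT^2$ has norm at most $\sqrt2-1$ in $L^\infty$, and \eqref{decay} follows.

In Problem I, $\cT f=\int_0^1f^*(\be-Dv^2,\be)\,dv$. Thus $\cT$ is a positive operator and $\cT D^\lambda=D^\lambda/(1+2\lambda)$ for $\lambda\ge0$. At points with $D\le\sigma$ this gives $\cT^i(D/\sigma)\le2\cdot3^{-i}D/\sigma$. For the other points we use the Poisson-type integral
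\[P(\al,\be)=\frac2\pi\int_0^1\psi(\al+Dy)\sqrt{\frac y{1-y}}\,dy .\]
If $\psi$ is smooth and even, integration by parts gives $P_\al+(P^*-P)/(2D)=0$, so $\cT P=P$. By monotone convergence this remains true for $\psi(y)=|y|^{-1/4}$. In that case $K^{-1}\sigma^{-1/4}\le P\le K\sigma^{-1/4}$, and hence $\cT^i\sigma^{-1/4}\le K\sigma^{-1/4}$ for all $i$. By the Cauchy--Schwarz inequality,
\[\cT^i(D/\sigma)\le2\cT^i(D^{1/8}\sigma^{-1/8})\le2(\cT^iD^{1/4})^{1/2}(\cT^i\sigma^{-1/4})^{1/2}\le K(2/3)^{i/2}.\]
This proves \eqref{decay} for $D\ge\sigma$.

It follows that $W=\sum_i\cT^iG$ is the unique solution of \eqref{inteq} that is $O(D/\sigma)$, and that $|W|\le K\omega D/\sigma$. Each term divided by $D$ is continuous on $\Omega$, by dominated convergence; near $\al=\be$ use the substitution $D'=Dv^2$. So $W/D$ is continuous. The equation shows that $W_\al$ is continuous on $\{\al\ne0\}$, with $|W_\al|\le K\omega A$. By reflection, $Z_\be$ is continuous on $\{\be\ne0\}$, with $|Z_\be|\le K\omega B$.

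\emph{Step 2: the derivative $W_\be$.} Multiply \eqref{inteq} by $\sqrt D$ and differentiate at $\be\neq0$:
\[(\sqrt D\,W)_\be=\int_\al^{\hat\be}\frac{I(a,\be)}{\sqrt{D'}}\,da+I_0,\qquad I=\tfrac12Z_\be-\frac Z{4D}-\tfrac12g-Dg_\be .\]
In Problem I the boundary term $I_0$ vanishes, because $Z=O(D)$ near $\Gamma$. In Problem II, $I_0=\sqrt{2\be}\,g(-\be,\be)=O(\omega\sqrt D\,B)$. Since $|I|\le K\omega\sigma AB$, the second bound in \eqref{ints} gives $|W_\be|\le K\omega B$. The formula also shows that $W_\be$ is continuous on $\{\be\ne0\}$. By reflection, $|Z_\al|\le K\omega A$.

\emph{Step 3: construction of $\Lambda$.} The function $R=D\Lambda$ must solve
\[R_{\al\be}=s+\tfrac14(Z_\al-W_\be)=O\big(\omega\sigma^{1/2}|\al\be|^{-3/4}\big)\]
with $R=\nabla R=0$ on $\Gamma$. (In Problem II, $\nabla R=0$ follows from $R|_\Gamma=0$ and $R^*=R$.) The unique solution is obtained by integrating over the triangle cut off by $\Gamma$ and the two coordinate lines through $(\al,\be)$. It is symmetric, and the first bound in \eqref{ints} gives
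\[|R|\le K\omega D^2/\sigma,\qquad|R_\al|\le K\omega DA,\qquad|R_\be|\le K\omega DB .\]
These are the required bounds for $\Lambda=R/D$. Up to constant factors, $R/D^2$, $R_\al/D$ and $R_\be/D$ are averages of $R_{\al\be}$ in Problem I. Hence $\nabla\Lambda$ is continuous up to $\Gamma$.
\end{proof}

\section{Solutions of the characteristic equations}\label{nonlinear}

\subsection{The nonlinear terms}
Let $\cQ$ be the quadratic part of $\cN$. By \eqref{taylor}, its first component is
\begin{equation}\label{Q}
\cQ_1(U)=Y\Lambda_\al-Y^2/D .
\end{equation}

\begin{lemma}\label{nl}
If $U\in\cX$ and $|\jj U|$ is small, then $\cN(U)$ is a source. At each point, $\jj\cN(U)$ is a smooth function of $\jj U$ that vanishes to second order at $0$ and has quadratic part $\jj\cQ(U)$. The derivatives of this function are bounded independently of $(\al,\be)$.
\end{lemma}

\begin{proof}
We have $D\Lambda_{\al\be}=(D\Lambda)_{\al\be}-\Lambda_\al+\Lambda_\be$ and
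\[\partial_\be\cN_1=\phi'(Y)Y_\be\Lambda_\al+\frac{\phi(Y)}D\,D\Lambda_{\al\be}-\frac{\phi'(Y)-1}D\,Y_\be+\frac{\phi(Y)-Y}{D^2}.\]
No term here or in \eqref{N1}--\eqref{N2} contains two $\al$-derivatives or two $\be$-derivatives. Express everything through $\jj U$ and use \eqref{taylor}. Then $(\al,\be)$ enters $\jj\cN(U)$ smoothly, and only through the bounded quantities $D/\sigma$, $1/(\sigma A)$ and $1/(\sigma B)$. The symmetry and continuity requirements can be read off from the formulas.
\end{proof}

\subsection{Expansion to second order}
Let $\mathbf 1$ denote the pair $(W,\Lambda)=(1,0)$. Suppose that $V=(W,\Lambda)$ is either $\mathbf 1$ or an element of $\cX_1$ that is homogeneous of degree $0$. For a function $m(\tau)$,
\begin{equation}\label{comm}
\cL(mV)=m\cL V+m'\cC V+m''(0,\tau_\al\tau_\be D\Lambda),\qquad \cC V:=\cL(\tau V)-\tau\cL V .
\end{equation}
We have $|\tau_\al|=|\tau_\be|=1/(2\sigma)$ and $\tau_{\al\be}=\tau_\al\tau_\be$. Hence $\cC V$ is a source with $\|\cC V\|_1<\infty$, homogeneous of degree $-1$. Its first component is $\tau_\al W$.

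Use Proposition \ref{lin} to define $V_1,V_2,V_3\in\cX_1$ by
\begin{equation}\label{Vs}
\cL V_1=-\cC\mathbf 1,\qquad \cL V_2=-\cC V_1,\qquad \cL V_3=\cQ(U_1),\qquad\text{where } U_1:=\tau\mathbf 1+V_1 .
\end{equation}
By uniqueness they are homogeneous of degree $0$ and independent of $\eps$. Note that $\cL U_1=0$. Set
\begin{equation}\label{Ubar}
\bar U=\Psi\mathbf 1+\mu V_1+\mu'V_2+\mu^2V_3 .
\end{equation}

\begin{proposition}\label{exist}
For any rate and small $\eps$, Problems I and II have solutions $U\in\cX$ with $\|U-\bar U\|_{\mu\delta^2}\le K$. In particular,
\begin{equation}\label{size}
|\jj U|+|W-\Psi|+|Z-\Psi|+|\Lambda|\le K\mu .
\end{equation}
\end{proposition}

\begin{proof}
The functions $\mu''$, $\mu'''$, $(\mu^2)'$ and $(\mu^2)''$ are $O(\mu\delta^2)$. So \eqref{comm} and \eqref{Vs} give
\[\jj\cL\bar U=\mu^2\,\jj\cQ(U_1)+O(\mu\delta^2).\]
Since $\jj\bar U=\mu\,\jj U_1+O(\mu\delta)$, Lemma \ref{nl} gives the same expansion for $\jj\cN(\bar U)$. Hence $\|\cN(\bar U)-\cL\bar U\|_{\mu\delta^2}\le K$.

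Consider the map $V\mapsto\cL^{-1}[\cN(\bar U+V)-\cL\bar U]$ on $\cX_{\mu\delta^2}$. The image of $0$ has norm at most $K$. By Proposition \ref{lin} and Lemma \ref{nl}, the Lipschitz constant on any fixed ball is $O(\sup_\Omega\mu)$ for small $\eps$. The map therefore has a fixed point $V$ of norm at most $2K$, and $U=\bar U+V$ solves \eqref{system} and \eqref{data}. Finally, \eqref{size} follows from \eqref{sup}.
\end{proof}

\subsection{Behavior near the backward cone}
Put $L=\sigma/|\be|$. The inequality $L\ge2$ is equivalent to $\al\le-3|\be|$, and it implies $\sigma\le D\le 2\sigma$.

\begin{lemma}\label{cone}
For $L\ge2$ the solutions in Proposition \ref{exist} satisfy
\begin{align}
DW_\be&=\sqrt2\,\pi\,\mu\kappa\sqrt L+O\big(\mu+\mu^2\log L+\mu\delta^2L^{3/4}\big)&&\text{if }\be>0,\label{ext}\\
DW_\be&=2\sqrt2\,\mu\sqrt L+O\big(\mu+\mu\delta L^{3/4}\big)&&\text{if }\be<0.\label{int}
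\end{align}
\end{lemma}

\begin{proof}
Write $V_i=(W_i,\Lambda_i)$ and $Y_i=\frac12(W_i^*-W_i)$.

\emph{The region $\al<0<\be$.} Here $D=2\sigma$, and the $V_i$ are functions of $\xi=(\al+\be)/D\in(-1,1)$. A dot will denote $d/d\xi$. We have
\[\xi^*=-\xi,\qquad D\xi_\al=1+\xi,\qquad D\xi_\be=1-\xi,\qquad D\tau_\al=-D\tau_\be=1 .\]
The first component of each equation in \eqref{Vs} takes the form
\begin{equation}\label{ode}
(1+\xi)\dot W_i+Y_i=G_i,\qquad \dot Y_i(\xi)=-\tfrac12\big(\dot W_i(\xi)+\dot W_i(-\xi)\big),\qquad Y_i\text{ odd}.
\end{equation}
This determines $Y_i$ and $\dot W_i$. Indeed, $G_i=0$ leads to $\dot Y_i=-\xi Y_i/(1-\xi^2)$ with $Y_i(0)=0$. Each of the following solutions can be checked by substitution in \eqref{ode}.

For $i=1$ we have $G_1=-1$, so $Y_1=\xi$ and $W_1=C_1-\xi$ for some constant $C_1$. The second component of $\cL U_1=0$ becomes $(1-\xi^2)\ddot\Lambda_1=1$. Since $\Lambda_1$ is even, $\dot\Lambda_1=\artanh\xi$.

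For $i=2$ we have $G_2=-W_1=\xi-C_1$, and
\[Y_2=(1+C_1)\xi-\sqrt{1-\xi^2}\arcsin\xi,\qquad \dot W_2=-C_1+\sqrt{\tfrac{1-\xi}{1+\xi}}\,\arcsin\xi .\]

For $i=3$, \eqref{Q} gives $G_3=\xi(1+\xi)\artanh\xi-\xi^2$, and
\begin{align*}
Y_3&=\xi+(1-\xi^2)\artanh\xi-2\sqrt{1-\xi^2}\arcsin\xi,\\
\dot W_3&=-\xi+(2\xi-1)\artanh\xi+2\sqrt{\tfrac{1-\xi}{1+\xi}}\,\arcsin\xi .
\end{align*}

Now $1+\xi=1/L$ and $DB=2L^{3/4}$. So \eqref{Ubar} and Proposition \ref{exist} give, for $L\ge2$,
\[DW_\be=(\mu'+2\mu^2)(1-\xi)^{3/2}(\arcsin\xi)\sqrt L+O\big(\mu+\mu^2\log L+\mu\delta^2L^{3/4}\big).\]
Since $(1-\xi)^{3/2}\arcsin\xi=-\sqrt2\,\pi+O(L^{-1/2})$, this is \eqref{ext}.

\emph{The region $\al\be>0$.} Here
\[\tau+W_1=-2\log\frac{\sqrt{|\al|}+\sqrt{|\be|}}2-\frac{\sqrt{|\be|}-\sqrt{|\al|}}{\sqrt{|\be|}+\sqrt{|\al|}} .\]
Indeed, both sides solve $W_\al+Y/D=0$ and differ from $\tau$ by $O(D/\sigma)$. Their difference is fixed by $\cT$, which acts within this region, so it vanishes by \eqref{decay}. For $\al<\be<0$, put $\lambda=\sqrt{\al/\be}=\sqrt{2L-1}$. Then
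\[D(\tau+W_1)_\be=\frac{(2\lambda+1)(\lambda-1)}{\lambda+1}=2\sqrt{2L}+O(1).\]
Together with $\jj U=\mu\,\jj U_1+O(\mu\delta)$, this gives \eqref{int}.
\end{proof}

\section{Crossing and non-crossing of characteristics}\label{jac}

Where $r_\be\ne0$, define
\[q=\frac{rW_\be}{r_\be}.\]
This is the derivative of $W$ with respect to $\log r$ along outgoing characteristics.

\begin{proposition}\label{sign}
Let $\eps$ be small.
\begin{itemize}
\item[(a)] In Problem I with a subcritical rate, $r_\be>0$ on $\{\be\ne0\}$, and
\[-K\delta^{1/2}D/\sigma\le q\le3 .\]
For $\al+\be\ge0$ we have $|q|\le K\delta^{1/2}D/\sigma$. Moreover, $q$ extends continuously across the line $\{\be=0,\ \al<0\}$.
\item[(b)] In Problem II with a supercritical rate, $r_\be$ has zeros in $\{\al+\be<0\}$ arbitrarily close to $(0,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\be\ne0$. Let $\tau_0=\log(1/|\be|)$ and $\delta_0=\delta(\tau_0)$, and set
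\[L_0=\delta_0^{-3}\quad\text{if }\be>0,\qquad L_0=\delta_0^{-1}\quad\text{if }\be<0 .\]
Divide the line $\be=\mathrm{const}$ in $\Omega$ into an inner segment $L\le L_0$, which meets $\Gamma$, and an outer segment $L\ge L_0$, which may be empty. Since $L_0\le\tau_0^3$, we have $\tau=\tau_0+O(\log\tau_0)$ and $\delta=\delta_0(1+o(1))$ on the inner segment. Here and below $o(1)$ is uniform as $\eps\to0$.

\emph{Step 1: the inner segment.} Note that $|\kappa|\le K\delta$. Using \eqref{size} for $L\le2$ and Lemma \ref{cone} for $2\le L\le L_0$, we obtain
\[|W_\be|\le K\delta^{1/2}/\sigma .\]
Also $|r_\al|\le K\sigma A$ and $|Y|\le K\mu D/\sigma$. Hence \eqref{r} has the form
\[\partial_\al r_\be=O(\mu A)\,r_\be+O(\delta^{1/2}A).\]
We have $r_\be=\frac12$ on $\Gamma$, and $\int A\,d\al\le K\log L_0$ over the segment. By Gronwall's inequality,
\begin{equation}\label{inner}
r_\be=\tfrac12+o(1),\qquad q=(1+o(1))DW_\be=O(\delta^{1/2}D/\sigma)\qquad\text{for }L\le L_0 .
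\end{equation}
At $L=L_0$, Lemma \ref{cone} gives
\[\frac q\mu=\begin{cases}(\sqrt2\,\pi+o(1))\,\kappa\delta^{-3/2}+O(\delta^{-1/4}),&\be>0,\\[2pt]
(2\sqrt2+o(1))\,\delta^{-1/2},&\be<0.\end{cases}\]
Thus $q/\mu\to+\infty$ at this point for a subcritical rate. For a supercritical rate and $\be>0$, we get $q/\mu\to-\infty$.

\emph{Step 2: a Riccati equation.} By \eqref{ZW} and \eqref{r}, the pair $(\ell_\be,W_\be)$ solves a homogeneous linear system in $\al$:
\begin{equation}\label{jacobi}
\begin{aligned}
\ell_{\al\be}&=\big[(\chi(Y)-1)\ell_\al+k(-Y)Z_\al\big]\ell_\be+k(Y)\ell_\al W_\be,\\
W_{\al\be}&=\phi(Y)\ell_{\al\be}+\tfrac12\phi'(Y)\ell_\al\big[\phi(-Y)\ell_\be-W_\be\big].
\end{aligned}
\end{equation}
On the outer segment $A\le1/\sigma$. So $D\ell_\al=-1+O(\mu)$ and $Z_\al/\ell_\al=O(\mu)$, and we may use $\ell$ as the parameter:
\[\frac d{d\ell}\begin{pmatrix}\ell_\be\\ W_\be\end{pmatrix}
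=\left[\begin{pmatrix}-1&\frac14\\0&-\frac12\end{pmatrix}+O(\mu)\right]\begin{pmatrix}\ell_\be\\ W_\be\end{pmatrix}.\]
As long as $r_\be\ne0$, it follows that $dq/d\ell=f(q)$, where $f$ is a quadratic polynomial whose coefficients differ by $O(\mu)$ from those of $\frac12q-\frac14q^2$. In particular, for some $K_0$,
\[|f(q)-\tfrac12q+\tfrac14q^2|\le K_0\mu(1+q^2).\]
The vector $(\ell_\be,W_\be)$ never vanishes. Hence $r_\be$ reaches zero exactly when $q$ becomes infinite. For small $\eps$ we have $|d\log\mu/d\ell|\le K/\tau<\frac1{32}$, and
\begin{align}
f(q)&\ge q/32&&\text{for }16K_0\mu\le q\le\tfrac32,\label{f1}\\
f(3)<0,\qquad f'(q)&\le-\tfrac18&&\text{for }\tfrac32\le q\le3,\label{f2}\\
f(q)&\le\tfrac14q-\tfrac18q^2&&\text{for }q\le-16K_0\mu .\label{f3}
\end{align}
We also note that $\mu\ge\tau^{-K}$, because $|\mu'|\le K\mu/\tau$.

\emph{Step 3: proof of (a).} By Step 1, $q$ enters the outer segment in the interval $[16K_0\mu,3]$. By \eqref{f1}--\eqref{f2} it stays there, so $r_\be>0$. All points with $\al+\be\ge0$ lie on inner segments. Together with \eqref{inner}, this proves the bounds on $q$.

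By \eqref{f1}, $q$ reaches $\frac32$ after $\ell$ has increased by $O(\log\tau_0)$, and afterwards it stays in $[\frac32,3]$. Hence $q\in[\frac32,3]$ for $\sigma\ge|\be|\tau_0^K$, and this lower limit tends to zero with $\be$.

Now write the Riccati equation with $\al$ as the variable. Its coefficients involve only $Y$, $Z_\al$ and $\ell_\al$, which are continuous across $\be=0$ for $\al<0$. Fix $\al_1<0$ and subtract the equations for two values $\be,\be'$. By \eqref{f2},
\[\limsup_{\be,\be'\to0}|q(\al,\be)-q(\al,\be')|\le K|\al_1/\al|^{1/8},\]
uniformly for $-\eps\le\al\le\al_1$. Letting $\al_1\to0$ shows that $q(\cdot,\be)$ converges locally uniformly as $\be\to0$, with the same limit from both sides.

\emph{Step 4: proof of (b).} Now $q\le-16K_0\mu$ at $L=L_0$. By \eqref{f3} this inequality persists, and $q$ tends to $-\infty$ before $\ell$ has increased by $K\log\tau_0$. So for every sufficiently small $\be>0$ there is a zero of $r_\be$ with $2\be\le\sigma\le\be\tau_0^K$.
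\end{proof}

\section{Blowup solutions of class $C^1$ away from the point of collapse}\label{flow}

We prove parts (i)--(iii) of Theorem \ref{thm1}. Let $U$ solve Problem I for a subcritical rate, and define $\rho,u,c$ from $Z,W$. By Proposition \ref{sign} and symmetry, $r_\be>0$ for $\be\neq0$ and $r_\al<0$ for $\al\ne0$.

\subsection{Return to physical variables}
On $\Gamma$ the sound speed is
\[c_0(|\al|)=(\nu-1)^{-1}\exp\big(\Psi(\log\tfrac1{|\al|})/\nu\big),\]
a decreasing function of $|\al|$. Let $t_0(\al)=\int_0^\al da/c_0(|a|)$. By \eqref{r},
\[\Theta:=\partial_\al\frac{r_\be}{c+u}=-\partial_\be\frac{r_\al}{c-u}\qquad\text{for }\al\be\neq0 .\]
We have $|\Theta|\le K\sigma AB$, which is integrable, and $\Theta^*=-\Theta$. Therefore
\[t(\al,\be):=\tfrac12\big(t_0(\al)+t_0(\be)\big)-\iint_{\al<a<a'<\be}\Theta(a,a')\,da\,da'\]
is continuous on $\bar\Omega$, solves \eqref{t}, and satisfies $t^*=-t$.

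The function $t$ increases strictly in both variables, while $r$ decreases strictly in $\al$ and increases strictly in $\be$. So $(\al,\be)\mapsto(t,r)$ is a continuous injection of $\bar\Omega$. It maps the diagonal into $\{r=0\}$ and the remaining points into $\{r>0\}$. By reflection and invariance of domain, its image is a neighborhood of $(0,0)$ in $\{r\ge0\}$.

On $\{\al\be\ne0\}$ the map is $C^1$ up to the diagonal, with Jacobian $2c\,t_\al t_\be>0$. We thus obtain a solution of \eqref{radial} that is continuous away from $(0,0)$ and $C^1$ off the two sonic cones. On the axis $u=0$, so $h_r=0$ there by \eqref{radial}. Hence the fields $\rho,\uu,p$ are $C^1$ at $\xx=0$ for $t\ne0$.

The derivatives of $(Z,W)$ with respect to $\log r$ are $(\phi(-Y),q)$ along outgoing characteristics and $(q^*,\phi(Y))$ along incoming ones. By Proposition \ref{sign}(a), all four extend continuously across both cones. So the flow is $C^1$ there as well. For later use we record that
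\begin{equation}\label{grad}
rW_r=\tfrac{c+u}{2c}\,q+\tfrac{c-u}{2c}\,\phi(Y),\qquad rZ_r=\tfrac{c-u}{2c}\,q^*+\tfrac{c+u}{2c}\,\phi(-Y).
\end{equation}
The density is even in $t$ and the velocity is odd, by construction.

\subsection{The rate of blowup}
Subcriticality makes $e^{2\Psi}$ concave and gives $(1/\mu)'>2$, for large $\tau$. Hence $e^{2\Psi}\le K\tau$ and $\mu\le K/\tau$.

Since $t_0(\al)\le t\le t_0(\be)$, we have
\begin{equation}\label{tr}
|t|\le2\sigma/c_0(2\sigma),\qquad r\le(1+o(1))\sigma .
\end{equation}
Conversely, $r\ge\sigma/K$ if $D\ge\sigma$, and $|t|\ge t_0(\sigma/2)\ge\sigma\tau^{-K}$ if $D\le\sigma$. Thus
\[\log\frac1{|t|+r}=\tau+O(\log\tau).\]
By \eqref{size},
\[\log(\rho c)=\Psi(\tau)+O(\mu)=\Psi\Big(\log\frac1{|t|+r}\Big)+o(1),\qquad
|u|\le Kc\mu\le K\tau^{\frac1{2\nu}-1}\to0 .\]
This is (ii).

The conserved quantities and their fluxes are bounded by powers of $\tau$. Cutting a ball of radius $s$ about the origin of $\RR^{1+2}$ out of a test function therefore causes an error $O(s^2|\log s|^K)$. So \eqref{mass}--\eqref{energy} hold weakly across the singular point.

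\subsection{Extension to the whole plane}
Restrict the solution to $\{-\be_1\le\al\le\be\le\be_1\}$, with $\be_1$ small. Let $r_1,c_1,\rho_1$ be the values of $r,c,\rho$ at $(-\be_1,\be_1)$. Apply the symmetry of the Euler equations
\[(t,r,\rho,u,c)\mapsto(10c_1t/r_1,\ 10r/r_1,\ \rho/\rho_1,\ u/c_1,\ c/c_1).\]
It changes only the constant in (ii). The flow is now defined between the axis and the two characteristics through $(0,10)$.

As $\be_1\to0$, \eqref{size} shows that $(\rho,u,c)\to(1,0,1)$ uniformly on the set $\sigma\ge\be_1/100$. This set contains the two bounding characteristics, so the domain contains $[-1,1]\times[0,8]$. By \eqref{tr}, the set also contains all points of the domain with $r\ge1$ or $|t|\ge1$. By \eqref{grad} and Proposition \ref{sign}(a), the convergence at $t=0$ holds in $C^1([1,10])$.

On $9\le r\le10$, interpolate the density at $t=0$ to the value $1$, keeping $u=0$ and the entropy constant. Extend by the constant state. The resulting data on $r\ge1$ are $C^1$-close to that state. By the classical $C^1$ theory of hyperbolic systems in one space variable \cite{ly}, they have a unique solution on $\{|t|\le1,\ r\ge1+2|t|\}$ when $\be_1$ is small. This solution is time-symmetric, is $C^1$-close to the constant state, and equals it for $r\ge12$.

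On $[-1,1]\times[3,6]$ it depends only on the data in $[1,8]$, so it agrees there with the flow constructed above. Joining the two and taking $\be_1$ small proves (i)--(iii). \qed

\section{Gradient blowup for supercritical rates}\label{break}

We prove Theorem \ref{thm2}. By time reversal it suffices to treat $t\le0$. Let $U$ solve Problem II, and consider the half $\al+\be\le0$ of $\Omega$. There $A\le1/\sigma$, so $r_\al<0$. Define $t$ by \eqref{t}, with $t=0$ on $\Gamma$; this is consistent because $u=0$ and $r_\be=-r_\al$ on $\Gamma$. Then $t\le0$ and $|t|+r\le K|\al|$.

Given $T$ and $R$, Proposition \ref{sign}(b) provides a zero $(\al_1,\be_1)$ of $r_\be$ with $K|\al_1|<\min(T,R)$. Let
\[\Delta(\al_1,\be_1)=\{\al\ge\al_1,\ \be\ge\be_1,\ \al+\be\le0\}.\]
Among the zeros of $r_\be$ in this compact triangle, choose $(\al_2,\be_2)$ with $\al_2+\be_2$ maximal. It does not lie on $\Gamma$, where $r_\be=\frac12$. Then $r_\be>0$ on $\Delta(\al_2,\be_2)$, except at the vertex $(\al_2,\be_2)$.

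As in Section \ref{flow}, this triangle is mapped homeomorphically onto a characteristic triangle in $(-T,0]\times(0,R)$ with base on $t=0$. Away from its vertex, the image carries a $C^1$ solution with the given data. Since $(\ell_\be,W_\be)$ is a nontrivial solution of \eqref{jacobi}, we have $W_\be\ne0$ at $(\al_2,\be_2)$. Hence $q$ is unbounded near the vertex, and so is the gradient of the solution.

A locally Lipschitz solution with the same data would agree with this one on the triangle, by uniqueness in domains of determinacy. This contradicts the Lipschitz bound at the vertex. \qed

\section{Additional remarks}

\subsection{On uniqueness}\label{uniq}
We prove part (iv) of Theorem \ref{thm1} by the relative energy method \cite[Chapter 5]{daf}. As for rarefaction waves \cite{fk}, only a one-sided bound on the velocity gradient is needed. Constants may now depend on the solutions.

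Let $X=(\rho,\rho\uu)$ and $\cH(X)=\frac12\rho|\uu|^2+p(\rho)/(\gamma-1)$, where $p(\rho)=\rho^\gamma/\gamma$. For a function $f$ write
\[f(X|X')=f(X)-f(X')-\nabla f(X')\cdot(X-X').\]
Let $X_\infty$ be the constant state. An \emph{admissible weak solution} is a distributional solution of \eqref{mass}--\eqref{mom}, weakly continuous in $t$, such that $\int\cH(X|X_\infty)\,d\xx$ never exceeds its value at $t=-1$.

Let $\hat X$ be the flow of Section \ref{flow}, which conserves this integral. Let $X$ be admissible with the same data at $t=-1$. The function $\zeta=\nabla\cH(\hat X)-\nabla\cH(X_\infty)$ has compact support, and the energy inequality gives
\[\int\cH(X|\hat X)\,d\xx\le\cE(t):=-\int\zeta\cdot(X-\hat X)\,d\xx .\]
For $t\ne0$, $\zeta$ is of class $C^1$. Testing the equations with it yields the standard identity
\[\cE'=-\int\nabla\hat\uu:\big[\rho(\uu-\hat\uu)\otimes(\uu-\hat\uu)+p(\rho|\hat\rho)\,\mathrm{Id}\big]d\xx .\]
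Hence $\cE'\le2\gamma\lambda(t)\cE$, where $\lambda(t)=\sup_r\max(0,-\hat u_r,-\hat u/r)$. Since $\cE(-1)=0$, we get $X=\hat X$ for $t<0$.

Next we show that
\begin{equation}\label{onesided}
t\lambda(t)\to0\qquad\text{as }t\downarrow0 .
\end{equation}
Near the origin, $t>0$ means $\al+\be>0$. There Proposition \ref{sign}(a) and \eqref{grad} give $|W_r|\le K\delta^{1/2}/\sigma$ and $Z_r\ge-K\delta^{1/2}/\sigma$. So $\hat u_r$ and $\hat u/r$ are bounded below by $-K\hat c\,\delta^{1/2}/\sigma$, which is at least $-K\delta^{1/2}/t$ by \eqref{tr}. Outside any neighborhood of the origin the gradient is bounded. This proves \eqref{onesided}.

It remains to bound $\cE(t)$ for small $t>0$. Split $\zeta(t,\cdot)$ by a smooth cutoff at $|\xx|\simeq\sqrt t$.

The inner part is $O(|\log t|^K)$. Both $X$ and $\hat X$ are bounded in $L^{2\gamma/(\gamma+1)}_{\rm loc}$, uniformly in time. So this part contributes $O(t^{\frac{\gamma-1}{2\gamma}}|\log t|^K)$ to $\cE(t)$.

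The outer part has gradient $O(t^{-1/2}|\log t|^K)$, by \eqref{grad}. Use it as a time-independent test function on $[-t,t]$. We have $X=\hat X$ at time $-t$, and the fluxes are bounded in $L^1_{\rm loc}$, uniformly in time. So this part contributes $O(t^{1/2}|\log t|^K)$.

Thus $\cE(t)\le Kt^{a}$ with $a=\frac{\gamma-1}{4\gamma}$. By \eqref{onesided}, the function $t^{-a/2}\cE(t)$ is non-increasing for small $t>0$, and it tends to zero as $t\downarrow0$. Hence $\cE=0$ for small $t>0$, and then for all $t\le1$ by Gronwall's inequality. This completes the proof of Theorem \ref{thm1}. \qed

\subsection{Comparison with the self-similar case}
A self-similar profile with $\rho c=r^{-\mu}$ corresponds formally to $\mu'=0$, that is, to $\kappa=-2\mu<0$. This is the unfavorable sign, in agreement with the failure of the barrier for $n=2$ in \cite[Section 7.1.1]{j}. The obstruction is only quadratic in $\mu$. It can be offset by letting the local exponent decay like $b/\tau$ with $b<\frac12$, and such an exponent is still not integrable.

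\subsection{Scope of the results}
Extended trivially in a third variable, the flows of Theorem \ref{thm1} give shock-free 3-d flows that blow up along a line. We have constructed them on a bounded time interval, and we claim no regularity beyond $C^1$.

Theorem \ref{thm2} concerns profiles at rest with the regular behavior required in Definition \ref{rate}. We have not shown that $\rho c=O(|\log r|^{1/2})$ for every shock-free radial 2-d flow. The case $\rho c=|\log r|^{1/2}$ itself is also left undecided.

\begin{thebibliography}{99}
\bibitem{bcg} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, \emph{Smooth imploding solutions for 3D compressible fluids}, Forum Math. Pi \textbf{13} (2025).
\bibitem{cgss} G. Cao-Labora, J. G\'omez-Serrano, J. Shi and G. Staffilani, \emph{Non-radial implosion for compressible Euler and Navier--Stokes in $\mathbb T^3$ and $\RR^3$}, arXiv:2310.05325.
\bibitem{ccsv} J. Chen, G. Cialdea, S. Shkoller and V. Vicol, \emph{A new class of Euler explosions}, arXiv:2606.18152.
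\bibitem{csv} J. Chen, S. Shkoller and V. Vicol, \emph{Smooth and stable Euler implosions}, arXiv:2605.00808.
\bibitem{cia} G. Cialdea, \emph{Nonlinear stability of the Guderley imploding shock wave in radial symmetry}, arXiv:2610.01690.
\bibitem{crs} S. Cicortas, I. Rodnianski and E. Sandine, \emph{Instability of self-similar implosions for the compressible Euler equations}, arXiv:2611.07762.
\bibitem{cf} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.
\bibitem{daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{fk} E. Feireisl and O. Kreml, \emph{Uniqueness of rarefaction waves in multidimensional compressible Euler system}, J. Hyperbolic Differ. Equ. \textbf{12} (2015), 489--499.
\bibitem{gud} G. Guderley, \emph{Starke kugelige und zylindrische Verdichtungsst\"osse in der N\"ahe des Kugelmittelpunktes bzw.\ der Zylinderachse}, Luftfahrtforschung \textbf{19} (1942), 302--311.
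\bibitem{jls} J. Jang, J. Liu and M. Schrecker, \emph{On self-similar converging shock waves}, arXiv:2310.18483.
\bibitem{j} H. K. Jenssen, \emph{Amplitude blowup in compressible Euler flows without shock formation}, arXiv:2501.09037.
\bibitem{jt} H. K. Jenssen and C. Tsikkou, \emph{Radially symmetric non-isentropic Euler flows: continuous blowup with positive pressure}, arXiv:2211.04309.
\bibitem{kst} J. Krieger, W. Schlag and D. Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. \textbf{171} (2008), 543--615.
\bibitem{lax} P. D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. \textbf{5} (1964), 611--613.
\bibitem{ly} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{mrrs} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid I, II}, Ann. of Math. (2) \textbf{196} (2022), 567--778 and 779--889.
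\end{thebibliography}

\end{document}
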